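\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\cV{\mathcal{V}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\al{\alpha}
\def\be{\beta}
\def\wt{\widetilde}
\def\wh{\widehat}

\begin{document}

\title{Randomized Taylor schemes and optimal rates for rough differential equations and fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately a differential equation driven by a rough signal can be solved from a prescribed set of multiple integrals, observed on $n$ adaptively chosen intervals. The answer depends on one number $\theta$, the smallest weight of a Lie bracket which acts on the equation and is not seen by these integrals. For fractional Brownian motions with arbitrary Hurst parameters above $1/4$, no algorithm converges faster than $n^{1/2-\theta}$. When all unseen brackets have weight larger than one, which is automatic for Hurst parameters above $1/2$, this rate is attained in every $L_q$ by a Taylor scheme with one random correction term per step. The scheme does not use the law of the noise. It has the same rate for every deterministic rough path whose H\"older exponents equal the Hurst parameters. On large H\"older balls the optimal rate is $n^{1-\theta}$ for deterministic algorithms and $n^{1/2-\theta}$ for randomized ones. The results hold for each individual equation with smooth bounded coefficients, in any dimension and without ellipticity.
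\end{abstract}

\section{Introduction}\label{sec1}

Let $x=(x^0,x^1,\dots,x^m)$ be a rough signal with $x^0_t=t$. We are interested in the numerical solution of
\begin{equation}\label{eq}
dy_t=\sum_{j=0}^m V_j(y_t)\,dx^j_t,\qquad t\in[0,1],\qquad y_0\in\RR^d,
\end{equation}
where the vector fields $V_j$ are smooth and bounded together with all their derivatives. To the component $x^j$ we attach an exponent $\be_j$, with $\be_0=1$ and $0<\be_j<1$ for $j\ge1$. It will be either a H\"older exponent or a Hurst parameter. For a multi-index $\al=(\al_1,\dots,\al_r)$ of length $|\al|=r$ we put
\[
x^\al_{s,t}=\int_{s<u_1<\dots<u_r<t}dx^{\al_1}_{u_1}\cdots dx^{\al_r}_{u_r},\qquad
\cV_\al=\cV_{\al_1}\cdots\cV_{\al_r},\qquad
\be(\al)=\sum_{i=1}^r\be_{\al_i},
\]
where $\cV_j=\sum_iV_j^i\partial_i$. We call $\be(\al)$ the \emph{weight} of $\al$. A finite set $\Gamma$ of multi-indices defines the Taylor scheme
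\begin{equation}\label{taylor}
y^n_{k+1}=y^n_k+\sum_{\al\in\Gamma}\cV_\al I(y^n_k)\,x^\al_{t_k,t_{k+1}},\qquad t_k=k/n,
\end{equation}
in which $I$ is the identity map of $\RR^d$.

Hu, Liu and Nualart \cite{HLN} computed the rates of these schemes for exponents above $1/2$, and found the smallest set $\Gamma$ for which \eqref{taylor} has a given rate. Take for instance all multi-indices of length at most $N$ and a common exponent $H$. The pathwise rate is $n^{1-(N+1)H}$. For fractional Brownian motion (fBm), after a localization, the $L_q$-rate is $n^{1-(N+1)H}$ for odd $N$ and $n^{-NH}$ for even $N$. For odd $N$ they gain up to half an order by adding the expectations of the first omitted integrals, but the full gain occurs only when $H<3/4$.

These results compare Taylor schemes with each other. They leave open whether the same data can be used better.

\smallskip
\noindent{\bf Question 1.} For a given equation and a given set $\Gamma$, what is the best rate that any method can extract from the integrals $x^\al$, $\al\in\Gamma$?

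\smallskip
\noindent{\bf Question 2.} Is the gain of half an order a property of fBm, or can it be had for an arbitrary signal?

\smallskip
To make the questions precise we use the following class of methods. An \emph{observation} on $[s,t]$ is the vector $(x^\al_{s,t})_{\al\in\Gamma}$. An \emph{algorithm with $n$ observations} chooses $n$ intervals one after another, each as a Borel function of the earlier observations and of a random element $\omega$ independent of $x$. It returns a Borel function $\cA$ of $\omega$ and the observations. It may depend on $V$ and $y_0$ in any way, and it is \emph{deterministic} if it does not use $\omega$.

We assume that $\Gamma$ contains the multi-indices of length one, and that with $\al$ it contains every segment $(\al_i,\al_{i+1},\dots,\al_j)$. The hierarchical sets of \cite{HLN} have the latter property.

The answer is given in terms of Lie brackets. Let $e_0,\dots,e_m$ be noncommuting variables and $e_\al=e_{\al_1}\cdots e_{\al_r}$. A polynomial $L=\sum L^\al e_\al$ is \emph{homogeneous} if its monomials are permutations of each other, in which case it has a weight. A Lie polynomial $L$ defines the vector field $V_L=\sum L^\al\cV_\al I$. We say that $L$ is \emph{hidden} if $L^\al=0$ for all $\al\in\Gamma$. Let $K$ be the closure of the set of points $y_t$, $0<t<1$, reached by \eqref{eq} with Lipschitz signals. Define
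\begin{equation}\label{theta}
\begin{split}
\theta_0&=\text{least weight of a hidden homogeneous }L\ne0,\\
\theta&=\text{least weight of a hidden homogeneous $L$ with $V_L\not\equiv0$ on $K$}.
\end{split}
\end{equation}
Thus $\theta_0\le\theta\le\infty$. If all the $\be_j$ exceed $1/2$, then $\theta_0>1$. For $\theta<\infty$ we prove the following.

\begin{itemize}
\item[(A)] Let $x^1,\dots,x^m$ be independent fBms with Hurst parameters $\be_j>1/4$. There is $c>0$ such that, for every $n$ and every algorithm with $n$ observations,
\[
\PP\big(|y_1-\cA|\ge c\,n^{1/2-\theta}\big)\ge c
\]
(Theorem \ref{thm.fbm}).
\item[(B)] Let $\theta_0>1$. An explicit \emph{randomized Taylor scheme}, which uses $4n$ observations and $O(n)$ operations, has $L_q$-error $O(n^{1/2-\theta})$. This holds for fBm, without localization, and also for every $\be$-H\"older signal (Theorem \ref{thm.upper}).
\item[(C)] Let $\theta_0>1$. On every sufficiently large ball of $\be$-H\"older signals, the smallest worst case error has the exact order $n^{1-\theta}$ for deterministic algorithms and $n^{1/2-\theta}$ for randomized ones (Theorem \ref{thm.holder}).
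\end{itemize}

If $\theta_0>1$ and $\theta=\infty$, every polynomial rate can be attained. Both questions are therefore settled, for every equation \eqref{eq}, in the range of exponents of \cite{HLN}. They are also settled for rougher signals as long as $\theta_0>1$. When $\theta_0\le1$ we prove only the lower bound (A).

In the example above, $\theta=(N+1)H$ as soon as one bracket of length $N+1$ in $V_1,\dots,V_m$ is nonzero somewhere on $K$. The pathwise rate of \cite{HLN} is then optimal among all deterministic algorithms. The $L_q$-rates of \cite{HLN} can be improved for every even $N$, and for odd $N$ when $H\ge3/4$.

\medskip
Lower bounds of the type (A) go back to Clark and Cameron \cite{CC}, who considered Brownian increments. For adaptive sampling of scalar Brownian equations see M\"uller-Gronbach \cite{MG}. The closest results we know for fBm concern point values and $H>1/2$. Neuenkirch \cite{Ne} obtained the optimal rate $n^{-H-1/2}$ for scalar equations. Neuenkirch and Shalaiko \cite{NS} obtained the optimal rate $n^{1/2-2H}$ for the L\'evy area on a uniform grid. Upper bounds for schemes based on increments are in \cite{FR,HLN2,LT}. Minimax errors for Lipschitz signals observed at finitely many times are studied in \cite{GRZ}.

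For ordinary differential equations it is known that randomization gains half an order; see \cite{St,HM,Da}. Those methods evaluate the derivative of the local error at a random time, and a rough signal has no such derivative. We instead write the missing integrals as a series, over dyadic subintervals, of defects in Chen's relation, and we sample one term. Estimating a series by one random term is the device of Rhee and Glynn \cite{RG}. The deterministic part of our scheme uses a truncated logarithm of the signature, as in Castell and Gaines \cite{CG}.

The difficulty in (A) is that the observations are nonlinear and the noise has memory. The conditional law of the noise is neither Gaussian nor a product over time steps. We split off from the fBm a sum of independent bumps, one group for each step. After conditioning on the rest of the noise and on all the observations, most groups remain independent and still move the hidden brackets. H\'ajek's projection then bounds the conditional variance from below, so that we never need an expansion of the global error. Comparing two noises with the same observations is the coupling method of \cite{MGY}; a local version is in \cite{El}. In (C) we use Bakhvalov's classical method of averaging over random signs.

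Section \ref{sec2} contains the analytic and algebraic preparations. The randomized scheme is defined and analyzed in Section \ref{sec3}. In Section \ref{sec4} we study perturbations of the signal on a single step. They are applied to fBm in Section \ref{sec5} and to H\"older signals in Section \ref{sec6}. Two constructions of signals are left to the appendix. The letters $c$ and $C$ stand for positive constants which do not depend on $n$ or on the algorithm, and $\|\cdot\|_q$ is the norm of $L_q(\PP)$.

\section{Multiple integrals and hidden brackets}\label{sec2}

In this section we list the facts on rough paths that we use. We then show how the exponents \eqref{theta} control the terms of a Taylor expansion (Lemma \ref{lem.alg}).

\subsection{Elements of rough path theory}\label{sec2.1}

Let $\be_*=\min_j\be_j$ and $p\ge1/\be_*$. By a \emph{signal} we mean a weak geometric $1/p$-H\"older rough path over $\RR^m$, to which the time $x^0_t=t$ is adjoined by Young integration. Its homogeneous H\"older norm is denoted by $\|x\|$. Every signal is a limit of smooth ones in $p'$-variation for $p'>p$. A Lipschitz path $f$ in $\RR^m$ can be added to a signal, and $x+f$ is continuous in $x$ and in $f$, the latter for the $1$-variation norm \cite[Chapters 8, 9]{FV}.

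We assume $\theta<\infty$; for the other case see Remark \ref{rem.inf}. Fix an integer $R\ge p(\theta+1)$ which bounds the lengths of the elements of $\Gamma$. Let $\cT$ be the algebra of polynomials in $e_0,\dots,e_m$ truncated at degree $R$, with the Euclidean norm $|\cdot|$. Let $\fg\subset\cT$ be the Lie algebra generated by the $e_j$, and let $\fg'=[\fg,\fg]$. The signature $x_{s,t}=\sum_{|\al|\le R}x^\al_{s,t}e_\al$, with constant term $1$, satisfies $\log x_{s,t}\in\fg$ and Chen's relation $x_{s,u}x_{u,t}=x_{s,t}$. For $a=\sum a^\al e_\al\in\cT$ and $h>0$ we put
\[
\delta_ha=\sum_\al h^{\be(\al)}a^\al e_\al,\qquad |a|_h=|\delta_h^{-1}a|,\qquad
\cE(y,a)=\sum_{|\al|\le R}a^\al\,\cV_\al I(y).
\]
Since $\delta_h$ is an automorphism, $|ab|_h\le C|a|_h|b|_h$.

Let $\psi_{s,t}$ be the flow of \eqref{eq}, let $\Phi_t=D\psi_{0,t}(y_0)$, and set
\[
\Lambda(x)=\sup_{s\le t,\ y\in\RR^d}\Big(|D\psi_{s,t}(y)|+|D\psi_{s,t}(y)^{-1}|+|D^2\psi_{s,t}(y)|\Big).
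\]
By \cite[Chapters 10, 11]{FV}, $\Lambda$ is bounded on bounded sets of signals. The paths $y$ and $\Phi$ depend continuously on $x$ in $p'$-variation, so that $y_t\in K$ for every signal and every $t$. Moreover,
\begin{equation}\label{euler}
\sup_y|\psi_{s,t}(y)-\cE(y,x_{s,t})|\le C\|x\|^{R+1}(t-s)^{(R+1)/p}\le C\|x\|^{R+1}(t-s)^{\theta+1}.
\end{equation}

\begin{Def}\label{def.reg}
A random signal is \emph{$\be$-regular} if, for all $q<\infty$, the variables $\|x\|$ and $\Lambda(x)$ are in $L_q$ and
\begin{equation}\label{reg}
\|x^\al_{s,t}\|_q\le C_q(t-s)^{\be(\al)},\qquad |\al|\le R,\quad 0\le s\le t\le1.
\end{equation}
\end{Def}

We shall use two examples.

\smallskip
\noindent\emph{H\"older signals.} Take $p=1/\be_*$ and put
\[
\|x\|_\be=\max_{1\le|\al|\le p}\ \sup_{s<t}\frac{|x^\al_{s,t}|}{(t-s)^{\be(\al)}}.
\]
For $\be_*>1/2$ this is the largest of the H\"older seminorms of the components. A deterministic signal with $\|x\|_\be\le\rho$ is $\be$-regular, with constants that are uniform over this ball. Indeed, if $|\al|>p$, then $\be(\al)>1$ and $x^\al_{s,t}=o(t-s)$. So \eqref{reg} follows by induction on $|\al|$ from Chen's relation and repeated bisection of $[s,t]$.

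\smallskip
\noindent\emph{The fractional signal.} Let $B^1,\dots,B^m$ be independent fBms with Hurst parameters $\be_j\in(1/4,1)$, and take $p$ slightly larger than $1/\be_*$. We use the following known facts.
\begin{itemize}
\item[(F1)] The dyadic polygonal approximations converge almost surely, in $p$-variation, to a signal $B$. It has stationary increments, $B_{s,t}$ has the law of $\delta_{t-s}B_{0,1}$, and $\|B\|$ has all moments \cite[Chapter 15]{FV}.
\item[(F2)] Every smooth signal belongs to the support of the law of $B$ in $p$-variation \cite[Chapter 15]{FV}.
\item[(F3)] $\Lambda(B)$ has all moments. This is the tail estimate of Cass, Litterer and Lyons \cite{CLL} combined with the bounds on the derivatives of the flow in \cite[Theorem 3.1]{BBRRS}. For the inverse matrix one applies these to the time reversed fBm.
\end{itemize}
In particular, $B$ is $\be$-regular.

\subsection{The ideal generated by the hidden brackets}

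Let $\cI\subset\cT$ be the span of the $e_\al$ with $|\al|\ge1$ and $\al\notin\Gamma$. By our assumption on $\Gamma$, this is a two-sided ideal. An observation is the same thing as the class of $x_{s,t}$ in $\cT/\cI$. Hence the observations on two adjacent intervals determine the observation on their union.

The hidden elements of $\fg$ form the space $\fh=\fg\cap\cI\subset\fg'$, which has a homogeneous basis. Choose a complement of $\fh$ in $\fg$ spanned by homogeneous elements, and let $\pi$ be the projection on it along $\fh$. The maps $\exp$ and $\log$ pass to $\cT/\cI$, so the observation on $[s,t]$ and $\pi\log x_{s,t}$ determine each other. We define
\begin{equation}\label{tilde}
\wt x_{s,t}=\exp(\pi\log x_{s,t}).
\end{equation}
This operation is polynomial and commutes with $\delta_h$. Therefore $\wt x$ satisfies \eqref{reg} whenever $x$ does.

Let $\cJ$ be the two-sided ideal of $\cT$ generated by $\fh$, and let $\cJ^2$ be the span of the products of two elements of $\cJ$. Note that $x_{s,t}-\wt x_{s,t}\in\cJ$.

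\begin{lemma}\label{lem.alg}
Let $0<h\le1$.

\noindent\emph{(i)} If $L\in\fh$ is homogeneous of weight less than $\theta$, then $\cE(y,aLb)=0$ for all $a,b\in\cT$ and $y\in K$.

\noindent\emph{(ii)} If $a\in\cJ$ and $y\in\RR^d$, then $|\cE(y,a)|+|D_y\cE(y,a)|\le Ch^{\theta_0}|a|_h$.

\noindent\emph{(iii)} If $y\in K$, then $|\cE(y,a)|\le Ch^{\theta}|a|_h$ for $a\in\cJ$, and $|\cE(y,a)|\le Ch^{2\theta}|a|_h$ for $a\in\cJ^2$.
\end{lemma}

\begin{proof}
We first show that if a smooth function $f$ vanishes on $K$, then so does each $\cV_jf$. Let $y_t$, $0<t<1$, be reached by a Lipschitz signal. Continue the signal after time $t$ with a constant velocity $v\in\RR^m$. The solution stays in $K$, so $(\cV_0+\sum_{j\ge1}v_j\cV_j)f(y_t)=0$. Since $v$ is arbitrary and such points are dense in $K$, the claim follows.

In (i) we may take $a=e_\al$ and $b=e_\gamma$, with $aLb$ of degree at most $R$. Then $\cE(\cdot,aLb)=\cV_\al f$, where $f$ is the derivative of $\cV_\gamma I$ along the vector field $V_L$. This vector field vanishes on $K$. Hence $f$ and $\cV_\al f$ vanish on $K$.

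Both $\cJ$ and $\cJ^2$ contain the homogeneous components of their elements. The components of an element of $\cJ$ have weight at least $\theta_0$, which gives (ii). Those of weight less than $\theta$ are sums of terms as in (i). The same is true of the components of weight less than $2\theta$ of an element of $\cJ^2$, because one of the two hidden factors has weight less than $\theta$. This gives (iii).
\end{proof}

\section{The randomized Taylor scheme}\label{sec3}

The aim of this section is to prove (B). Throughout, $\theta_0>1$, $x$ is $\be$-regular, $h=1/n$ and $t_k=kh$.

\subsection{A random estimator of the signature}

For an interval $J=[u,v]$ with midpoint $w$, let
\[
\Delta_J=\wt x_{u,w}\,\wt x_{w,v}-\wt x_{u,v}.
\]
Since $\wt x\equiv x$ modulo $\cJ$, Chen's relation gives $\Delta_J\in\cJ$.

Consider the step $[s,t]=[t_k,t_{k+1}]$, and let $\mathcal D_l$ be its partition into $2^l$ equal intervals. Draw a level $l\ge0$ with probability $1/((l+1)(l+2))$. Then draw $J=[u,v]$ uniformly from $\mathcal D_l$. These choices are independent for different steps, and independent of $x$. Put
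\begin{equation}\label{hat}
\wh x_k=\wt x_{s,t}+2^l(l+1)(l+2)\;\wt x_{s,u}\,\Delta_J\,\wt x_{v,t}.
\end{equation}

\begin{Def}
The \emph{randomized Taylor scheme} is
\begin{equation}\label{scheme}
y^n_{k+1}=\cE(y^n_k,\wh x_k),\qquad k=0,\dots,n-1,\qquad y^n_0=y_0.
\end{equation}
\end{Def}

One step needs the observations on $[s,u]$, $[u,w]$, $[w,v]$ and $[v,t]$ only. If $\Gamma$ consists of the increments, the part of degree two of $\Delta_J$ is the signed area of the triangle with vertices $x_u,x_w,x_v$. In that case the L\'evy area of a step is replaced by a multiple of the area of one random inscribed triangle.

\begin{lemma}\label{lem.est}
The element $a_k=\wh x_k-x_{t_k,t_{k+1}}$ belongs to $\cJ$, and $\EE[a_k\,|\,x]\in\cJ^2$ almost surely. For every $q$, the variable $A_k=|a_k|_h$ is bounded in $L_q$, uniformly in $k$ and $n$.
\end{lemma}

\begin{proof}
Write $r_{u,v}=x_{u,v}-\wt x_{u,v}\in\cJ$. The first assertion is clear. Let $J\in\mathcal D_l$. The components of $r_J$ and $\Delta_J$ have weight at least $\theta_0$, so \eqref{reg} gives
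\begin{equation}\label{level}
\big\||r_J|_h\big\|_q+\big\||\Delta_J|_h\big\|_q\le C2^{-l\theta_0}.
\end{equation}
On subintervals of $[s,t]$, both $|x|_h$ and $|\wt x|_h$ have bounded moments. Since $\theta_0>1$, the sequence $2^{l(1-\theta_0)}(l+1)(l+2)$ is bounded. Conditioning on $(l,J)$ and using H\"older's inequality, we obtain the bound for $A_k$.

Averaging over $(l,J)$ we find
\begin{equation}\label{mean}
\EE[a_k\,|\,x]=-r_{s,t}+\sum_{l\ge0}\sum_{J\in\mathcal D_l}\wt x_{s,u}\,\Delta_J\,\wt x_{v,t},
\end{equation}
and the series converges absolutely by \eqref{level}. Substitute $\wt x=x-r$ and discard the products of two elements of $\cJ$. Modulo $\cJ^2$ we get $\Delta_J\equiv r_{u,v}-r_{u,w}x_{w,v}-x_{u,w}r_{w,v}$, and hence
\[
\wt x_{s,u}\,\Delta_J\,\wt x_{v,t}\equiv x_{s,u}r_{u,v}x_{v,t}-x_{s,u}r_{u,w}x_{w,t}-x_{s,w}r_{w,v}x_{v,t}.
\]
Thus the inner sum in \eqref{mean} is congruent to $S_l-S_{l+1}$, where $S_l=\sum_{J\in\mathcal D_l}x_{s,u}r_{u,v}x_{v,t}$. We have $S_0=r_{s,t}$, and $S_l\to0$ almost surely by \eqref{level}. The lemma follows.
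\end{proof}

\subsection{The rate of convergence}

\begin{theorem}\label{thm.upper}
Assume $\theta_0>1$, and let $x$ be a $\be$-regular random signal. For every $q<\infty$, the scheme \eqref{scheme} satisfies
\[
\Big\|\max_{0\le k\le n}|y_{t_k}-y^n_k|\Big\|_q\le Cn^{1/2-\theta}.
\]
If the random term in \eqref{hat} is omitted, the bound is $Cn^{1-\theta}$. These estimates apply to the fractional signal, and they hold uniformly over the deterministic signals with $\|x\|_\be\le\rho$.
\end{theorem}

\begin{proof}
We may assume $q\ge2$. Put $\epsilon_k=y^n_k-y_{t_k}$ and $\epsilon^*=\max_k|\epsilon_k|$. The local error is
\[
d_k=y^n_{k+1}-\psi_{t_k,t_{k+1}}(y^n_k)=\cE(y^n_k,a_k)+\varrho_k,
\]
where $|\varrho_k|\le C\|x\|^{R+1}h^{\theta+1}$ by \eqref{euler}. Let $\mu_k=\cE(y_{t_k},a_k)$. Since $y_{t_k}\in K$, Lemmas \ref{lem.alg} and \ref{lem.est} yield
\begin{gather}
|\mu_k|\le CA_kh^\theta,\qquad |\EE[\mu_k\,|\,x]|\le C\,\EE[A_k\,|\,x]\,h^{2\theta},\label{mu}\\
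|d_k-\mu_k|\le CA_kh^{\theta_0}\epsilon^*+|\varrho_k|,\qquad |d_k|\le CA_kh^{\theta_0}+|\varrho_k|.\label{dk}
\end{gather}
By the flow property,
\begin{equation}\label{fan}
\epsilon_i=\sum_{k<i}\big[\psi_{t_{k+1},t_i}(y^n_{k+1})-\psi_{t_{k+1},t_i}(y^n_{k+1}-d_k)\big]=\sum_{k<i}G_{k,i}\,d_k,
\end{equation}
where $G_{k,i}$ is the average of $D\psi_{t_{k+1},t_i}$ over the segment from $\psi_{t_k,t_{k+1}}(y^n_k)$ to $y^n_{k+1}$. Both ends of this segment are within $\Lambda\epsilon^*$ of $y_{t_{k+1}}$. Therefore
\[
|G_{k,i}|\le\Lambda,\qquad |G_{k,i}-\Phi_{t_i}\Phi_{t_{k+1}}^{-1}|\le\Lambda^2\epsilon^*.
\]
Together with \eqref{mu} and \eqref{dk}, this gives $\epsilon^*\le S+\kappa\,\epsilon^*$, where
\[
S=\Lambda\max_i\Big|\sum_{k<i}\Phi_{t_{k+1}}^{-1}\mu_k\Big|+\Lambda\sum_k|\varrho_k|,\qquad
\kappa=C\Lambda^2h^{\theta_0}\sum_kA_k.
\]

Given $x$, the variables $\Phi_{t_{k+1}}^{-1}(\mu_k-\EE[\mu_k\,|\,x])$ are independent and centered. The inequalities of Burkholder and H\"older, with \eqref{mu}, give
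\begin{equation}\label{S}
\|S\|_q\le C\big(n^{1/2}h^\theta+nh^{2\theta}+nh^{\theta+1}\big)\le Cn^{1/2-\theta}.
\end{equation}
On the event $\{\kappa\le1/2\}$ we have $\epsilon^*\le2S$. Since $\|\kappa\|_{q'}\le C_{q'}h^{\theta_0-1}$ for every $q'$, the probability of $\{\kappa>1/2\}$ decays faster than any power of $h$. By \eqref{fan} and the second bound in \eqref{dk}, $\epsilon^*$ is bounded in $L_{2q}$. The Cauchy--Schwarz inequality shows that this event is negligible, which proves the first estimate.

Without the random term we have $a_k=-r_{t_k,t_{k+1}}\in\cJ$, and everything except the second bound in \eqref{mu} remains true. We then replace \eqref{S} by the bound $\|S\|_q\le Cnh^\theta$, which follows from the triangle inequality.
\end{proof}

\begin{remark}\label{rem.inf}
So far we have used only that the hidden brackets of weight less than $\theta$ vanish on $K$. If $\theta=\infty$, Theorem \ref{thm.upper} therefore holds with any finite number $\theta'\ge\theta_0$ in place of $\theta$, and with $R$ chosen accordingly.
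\end{remark}

\section{Perturbation of the signal on one step}\label{sec4}

We now prepare the lower bounds. We compute the effect on $y_1$ of a change of the signal which the observation on a step does not detect, and we show that there are enough such changes. The condition $\theta_0>1$ is not needed in this section.

\subsection{The effect of a hidden perturbation}

Let $\fh_\theta$ be the span of the homogeneous elements of $\fh$ of weight $\theta$. We write $X_\theta$ for the part of weight $\theta$ of $X\in\fh$. For a given signal, define the linear map
\[
W(t):\fh_\theta\to\RR^d,\qquad W(t)L=\Phi_1\Phi_t^{-1}V_L(y_t)=D\psi_{t,1}(y_t)V_L(y_t).
\]
It is continuous in $t$, and $|W(t)|\le C\Lambda$. We use the Hilbert--Schmidt norm for such maps.

\begin{lemma}\label{lem.step}
There are $\eta>0$ and $C$ with the following property. Let $h=t-s>0$, and let $x,x'$ be two signals with the same increments on $[0,s]$ and on $[t,1]$. Suppose that $x_{s,t}=\delta_he^X$ and $x'_{s,t}=\delta_he^{X'}$ with $X-X'\in\fh$. Then the corresponding solutions satisfy
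\[
\big|y_1-y_1'-h^\theta\,W(t)(X-X')_\theta\big|\le CZ^Ch^{\theta+\eta},
\]
where $W$ is computed along $x$ and $Z=1+|X|+|X'|+\|x\|+\|x'\|+\Lambda(x)$.
\end{lemma}

\begin{proof}
In this proof the constants in $O(\cdot)$ have the form $CZ^C$. Since $y_s=y_s'$, \eqref{euler} gives
\[
y_t-y_t'=\cE\big(y_s,\delta_h(e^X-e^{X'})\big)+O(h^{\theta+1}).
\]
We have
\[
e^X-e^{X'}=\sum_{i,j\ge0}\frac{X^i(X-X')(X')^j}{(i+j+1)!}.
\]
Expand this into terms $e_\al Le_\gamma$, with $L$ in a homogeneous basis of $\fh$. As $y_s\in K$, Lemma \ref{lem.alg}(i) removes the terms in which $L$ has weight less than $\theta$. Among the others, the terms of total weight $\theta$ add up to $(X-X')_\theta$. The rest have weight at least $\theta+\eta$ for some $\eta>0$, because only finitely many weights occur in $\cT$. We take $\eta\le\min(\theta,1/p)$. Since $y_t-y_s=O(h^{1/p})$, we obtain
\[
y_t-y_t'=h^\theta V_{(X-X')_\theta}(y_t)+O(h^{\theta+\eta}).
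\]
The two signals have the same flow $\psi_{t,1}$. Hence $y_1-y_1'=D\psi_{t,1}(y_t)(y_t-y_t')+O(h^{2\theta})$, and the lemma follows.
\end{proof}

\subsection{Nondegeneracy of the multiple integrals}

The next lemma is a variant of the Chow--Rashevskii theorem in which the time component is not allowed to vary. For a Lipschitz path $g$ in $\RR^m$, let $S(g)_{s,t}$ be the signature of $(t,g_t)$.

\begin{lemma}\label{lem.chow}
\emph{(i)} There is a Lipschitz path $g:[0,1]\to\RR^m$, with $g_0=0$ and $g_{1-t}=g_t$, such that the map
\[
f\mapsto\log S(g+f)_{0,1}-e_0\in\fg',\qquad f\in C_c^\infty((0,1);\RR^m),
\]
has a surjective differential at $f=0$.

\noindent\emph{(ii)} There are $\varphi_1,\dots,\varphi_r\in C_c^\infty((0,1))$ with the following property. For $\xi\in\RR^{mr}$, let $\varphi_\xi$ be the path with components $\varphi^j_\xi=\sum_{i=1}^r\xi^{j,i}\varphi_i$. For a signal $z$, let
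\[
P_z(\xi)=\log\,(z+\varphi_\xi)_{0,1}.
\]
If $\xi$ has a density, then for every $z$ the component of $P_z(\xi)$ in $\fg'$ has a density.
\end{lemma}

\begin{proof}
(i) On $[0,1/2]$ let $\dot g$ take the $2m$ values $\pm e_1,\dots,\pm e_m$, each on a set which has positive measure in every subinterval. Extend $g$ by symmetry, so that $\dot g$ has this property on all of $[0,1]$. Write $S_t=S(g)_{0,t}$. The derivative of $S(g+f)_{0,1}$ at $f=0$ is
\[
f\mapsto\Big(\sum_{j=1}^m\int_0^1S_te_jS_t^{-1}\,\dot f^j_t\,dt\Big)S_1.
\]
The expression in parentheses lies in $\fg'$, and we must show that it fills $\fg'$.

Let $\lambda$ be a linear form on $\fg$ which annihilates all these expressions. For $L\in\fg$ put $F_L(t)=\lambda(S_tLS_t^{-1})$. Then $F_{e_j}$ is constant for $j\ge1$. Whenever $F_L$ is constant, differentiation gives
\[
F_{[e_0,L]}(t)+\sum_{i=1}^m\dot g^i_t\,F_{[e_i,L]}(t)=0\qquad\text{for almost every }t.
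\]
So the continuous functions $F_{[e_0,L]}\pm F_{[e_i,L]}$ vanish on dense sets, and $F_{[e_i,L]}\equiv0$ for $i=0,\dots,m$. We iterate this and put $t=0$. It follows that $\lambda$ vanishes on every bracket $[e_{i_1},[\dots,[e_{i_k},e_j]\dots]]$ with $k\ge1$ and $j\ge1$. These brackets span $\fg'$, which proves (i).

(ii) Finitely many directions $f$ suffice for the surjectivity in (i). It persists when $g$ is replaced by a path in $C_c^\infty((0,1);\RR^m)$ close to $g$ in $1$-variation. Let $\varphi_1,\dots,\varphi_r$ be the components of this path and of those directions. Take coordinates in a homogeneous basis of $\fg'$. For the signal $z=0$, which consists of the time alone, some maximal minor of $DP_0$ is then a nonzero polynomial in $\xi$.

Consider a basis element of degree $\nu\ge1$ in $e_1,\dots,e_m$. The corresponding coordinate of $P_z$ is a polynomial in $\xi$ of degree at most $\nu$, and its part of degree $\nu$ is the same coordinate of $P_0$. This is clear for smooth $z$, and it extends to all signals by continuity. Consequently the part of top degree of our minor of $DP_z$ is the minor of $DP_0$. Thus $DP_z(\xi)$ maps onto $\fg'$ for almost every $\xi$, which implies (ii).
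\end{proof}

\section{The optimal rate for equations driven by fBm}\label{sec5}

In this section the signal is $B$, with Hurst parameters $\be_j\in(1/4,1)$. Our aim is to prove (A). We first describe the conditional law of the noise, and then estimate the conditional variance of $y_1$.

\subsection{Conditioning on the observations}

Fix an algorithm with $n$ observations. Let $M$ be a power of two, to be chosen proportional to $n$. In this section $h=1/M$ and $t_k=kh$. We call $[t_k,t_{k+1})$ the $k$th \emph{block}.

By Lemma \ref{lem.split} in the appendix we may write
\begin{equation}\label{split}
B=\bar B+D,\qquad D^j_t=h^{\be_j}\sum_{k=0}^{M-1}\varphi^j_{\xi_k}(Mt-k).
\end{equation}
Here the $\xi_k$ are independent Gaussian vectors in $\RR^{mr}$ with a fixed nondegenerate law, and they are independent of the signal $\bar B$. Let $z_k$ be the piece of $\bar B$ on the $k$th block, rescaled to $[0,1]$ by $\delta_h^{-1}$. Its law depends on neither $k$ nor $M$. We have
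\[
B_{t_k,t_{k+1}}=\delta_he^{X_k},\qquad X_k=P_{z_k}(\xi_k).
\]
Define
\[
\cG_0=\sigma(\omega,\bar B,\pi X_0,\dots,\pi X_{M-1}),\qquad U_k=(X_k-\pi X_k)_\theta\in\fh_\theta.
\]

Given $\cG_0$, the $\xi_k$ are independent, and the conditional law of $\xi_k$ depends only on $(z_k,\pi X_k)$. The part of degree one of $X_k$ is a function of $z_k$. By Lemma \ref{lem.chow}(ii), the remaining part has a density given $z_k$. Hence the conditional law of $U_k$ given $\cG_0$ almost surely has a density. We conclude that
\begin{equation}\label{Sigma}
\Sigma_k=\mathrm{Cov}(U_k\,|\,\cG_0)\ \text{ is almost surely positive definite,}
\end{equation}
and that its law depends on neither $k$ nor $M$.

We say that a block is \emph{opened} if it contains an endpoint of an interval chosen by the algorithm. Let $Q$ be the set of opened blocks, so that $|Q|\le2n$. Let $\cG$ be generated by $\cG_0$, $Q$ and $(\xi_k)_{k\in Q}$.

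\begin{lemma}\label{lem.cond}
The output $\cA$ is $\cG$-measurable. Given $\cG$, the vectors $\xi_k$, $k\notin Q$, are independent, and they have the same laws as given $\cG_0$.
\end{lemma}

\begin{proof}
The observation on a whole block is a function of $\pi X_k$. The observation on a part of a block is a function of $\bar B$ and $\xi_k$. By Chen's relation, every observation is therefore determined by $\cG_0$ and by the $\xi_k$ of the blocks which contain its endpoints. This proves the first assertion.

Let $Q_0$ be a fixed set of blocks. We can run the algorithm with the knowledge of $\cG_0$ and $(\xi_k)_{k\in Q_0}$, stopping if it opens another block. Hence the event $\{Q=Q_0\}$ is determined by these data. Given $\cG_0$, they are independent of $(\xi_k)_{k\notin Q_0}$. This proves the second assertion.
\end{proof}

\subsection{The conditional variance}

Write $F=y_1$, regarded as a function of $\bar B$ and $\xi=(\xi_k)$. Let $\xi'$ be a copy of $\xi$ which is conditionally independent of $\xi$ given $\cG_0$. Let $X_k'$ and $U_k'$ be the corresponding copies of $X_k$ and $U_k$, and let $F^k$ be obtained from $F$ by replacing $\xi_k$ alone by $\xi_k'$.

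\begin{lemma}\label{lem.resample}
Let $\overline W_k=\EE[W(t_{k+1})\,|\,B_{t_1},\dots,B_{t_M}]$, where we condition on the values of the path. Then $\overline W_k$ is $\cG_0$-measurable, and
\begin{equation}\label{resample}
F-F^k=h^\theta\big(\overline W_k(U_k-U_k')+\varepsilon_k\big),\qquad \|F-F^k\|_4\le Ch^\theta.
\end{equation}
As $M\to\infty$, both $\max_k\|\varepsilon_k\|_2$ and $\max_k\|W(t_{k+1})-\overline W_k\|_4$ tend to zero.
\end{lemma}

\begin{proof}
The path $D$ vanishes at the grid points, so $\overline W_k$ is a function of $\bar B$. By (F3), the map $t\mapsto W(t)$ is continuous in $L_4$, and so it has compact range. The $\sigma$-fields generated by the dyadic values of $B$ increase to $\sigma(B)$. The corresponding conditional expectations converge to the identity uniformly on compact subsets of $L_4(\sigma(B))$. This proves the second limit.

Replacing $\xi_k$ by $\xi_k'$ does not change the law of $(\bar B,\xi)$, so the new signal has the law of $B$. It has the same increments as $B$ before and after the $k$th block, and $\pi X_k=\pi X_k'$. Lemma \ref{lem.step} applies, and by (F1) and (F3) the moments of $Z$ are bounded uniformly in $k$ and $M$. This gives the bound in $L_4$, and also
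\[
\|\varepsilon_k\|_2\le C\|W(t_{k+1})-\overline W_k\|_4+Ch^\eta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop.var}
There are positive constants $C_0$, $c$ and $n_0$, independent of the algorithm, with the following property. If $n\ge n_0$ and $C_0n\le M<2C_0n$, then
\[
\EE\big|F-\EE[F\,|\,\cG]\big|^2\ge c\,h^{2\theta-1}.
\]
\end{prop}

\begin{proof}
Put $\Pi_k=\EE[F\,|\,\cG,\xi_k]-\EE[F\,|\,\cG]$. By Lemma \ref{lem.cond}, given $\cG$, the $\Pi_k$ with $k\notin Q$ are the projections of $F-\EE[F\,|\,\cG]$ on mutually orthogonal subspaces. On $\{k\notin Q\}$ we have $\EE[F^k\,|\,\cG,\xi_k]=\EE[F\,|\,\cG]$. So on this event \eqref{resample} gives
\[
\Pi_k=h^\theta\Big(\overline W_k\big(U_k-\EE[U_k\,|\,\cG_0]\big)+\EE[\varepsilon_k\,|\,\cG,\xi_k]\Big).
\]
Let $v_k=\mathrm{tr}(\overline W_k\Sigma_k\overline W_k^{\,*})$. Bessel's inequality and $|a+b|^2\ge\frac12|a|^2-|b|^2$ yield
\begin{equation}\label{bessel}
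\EE\big|F-\EE[F\,|\,\cG]\big|^2\ge h^{2\theta}\Big(\frac12\,\EE\sum_{k\notin Q}v_k-\sum_k\|\varepsilon_k\|_2^2\Big).
\end{equation}
The last sum is $o(M)$, and it does not depend on the algorithm.

By the definitions of $\theta$ and $K$, there are $L\in\fh_\theta$, $\tau\in(0,1)$ and a smooth signal for which $V_L(y_\tau)\ne0$. By (F2), the same holds for $B$ with positive probability. Since $\Phi$ is invertible, $\PP(W(\tau)\ne0)>0$. As $W$ is continuous, we can find $b>0$ and an interval $T_*\subset(0,1)$ of length $2b$ such that
\[
\PP(|W(t)|>2b)\ge3b,\qquad t\in T_*.
\]
By \eqref{Sigma} there is $\lambda>0$, independent of $k$ and $M$, such that $\Sigma_k\ge\lambda\,\mathrm{Id}$ with probability at least $1-b$. For large $M$, Lemma \ref{lem.resample} gives $\PP(|W(t_{k+1})-\overline W_k|>b)\le b$. Hence $\PP(v_k\ge\lambda b^2)\ge b$ whenever $t_{k+1}\in T_*$. For large $M$ there are at least $bM$ such indices. At most $2n$ blocks are opened, so
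\[
\EE\sum_{k\notin Q}v_k\ge\lambda b^2\big(\EE\,\#\{k:v_k\ge\lambda b^2\}-2n\big)\ge\lambda b^2(b^2M-2n).
\]
With $C_0=4/b^2$ the right-hand side is at least $\lambda b^4M/2$. We conclude by \eqref{bessel}.
\end{proof}

We can now state the main result for fBm.

\begin{theorem}\label{thm.fbm}
Let \eqref{eq} be driven by independent fBms with Hurst parameters $\be_1,\dots,\be_m\in(1/4,1)$, and assume $\theta<\infty$. There is $c>0$ such that, for all $n\ge1$, every algorithm with $n$ observations satisfies
\begin{equation}\label{lower}
\PP\big(|y_1-\cA|\ge c\,n^{1/2-\theta}\big)\ge c.
\end{equation}
If in addition $\theta_0>1$, in particular if all the Hurst parameters exceed $1/2$, then for $1\le q<\infty$
\[
c\,n^{1/2-\theta}\le\inf_{\cA}\|y_1-\cA\|_q\le C\,n^{1/2-\theta},
\]
where the infimum runs over all algorithms with $n$ observations.
\end{theorem}

\begin{proof}
An algorithm may make observations that it does not use. It is therefore enough to prove \eqref{lower} for $n\ge n_0$. Take $M$ as in Proposition \ref{prop.var}. Let $F'$ be obtained from $F$ by replacing $\xi_k$ by $\xi_k'$ for all $k\notin Q$. By Lemma \ref{lem.cond}, $F$ and $F'$ are independent and identically distributed given $\cG$. Hence
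\[
\EE|F-F'|^2\ge2c\,h^{2\theta-1}.
\]
On the other hand, $F-\EE[F\,|\,\cG_0]$ is the sum of the $M$ martingale differences
\[
\EE[F-F^k\,|\,\cG_0,\xi_0,\dots,\xi_k],\qquad k=0,\dots,M-1.
\]
Burkholder's inequality and \eqref{resample} give
\[
\|F-F'\|_4\le2\big\|F-\EE[F\,|\,\cG_0]\big\|_4\le Ch^{\theta-1/2}.
\]
By the Paley--Zygmund inequality, $\PP(|F-F'|\ge c'h^{\theta-1/2})\ge c'$ for some $c'>0$. Since $\cA$ is $\cG$-measurable, $F-\cA$ and $F'-\cA$ have the same law. The triangle inequality now gives \eqref{lower}. The second assertion follows from \eqref{lower} and from Theorem \ref{thm.upper} with $\lfloor n/4\rfloor$ steps.
\end{proof}

\begin{remark}
Theorem \ref{thm.fbm} tells exactly which integrals may be left out for a given equation. When $\theta_0>1$, the rate $n^{-\varkappa}$ can be attained from $\Gamma$ if and only if every hidden homogeneous Lie polynomial of weight less than $\varkappa+1/2$ gives a vector field that vanishes on $K$.
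\end{remark}

\begin{example}
Let $\Gamma$ consist of the increments. Then $\cJ$ is generated by the brackets $[e_i,e_j]$, and the proof of Lemma \ref{lem.alg}(i) shows that
\[
\theta=\min\{\be_i+\be_j:\ 0\le i<j\le m,\ [V_i,V_j]\not\equiv0\text{ on }K\}.
\]
For $m=1$, $\be_1=H$ and $[V_0,V_1]\not\equiv0$ on $K$, the optimal rate is $n^{-H-1/2}$. This agrees with \cite{Ne}.
\end{example}

\begin{example}
Let $m\ge2$ and $\be_1=\dots=\be_m=H$, and let $\Gamma$ consist of all multi-indices of length at most $N$. Suppose that some bracket of length $N+1$ in $V_1,\dots,V_m$ is nonzero at $y_0$. Then $\theta=\theta_0=(N+1)H$, and no algorithm beats $n^{1/2-(N+1)H}$. The scheme \eqref{scheme} attains this rate for $H>1/2$ if $N=1$, for $H>1/3$ if $N=2$, and for all $H>1/4$ if $N\ge3$. For $N=1$, $H\le1/2$ and $V_0=0$, the almost sure Wong--Zakai rate of \cite{FR} matches \eqref{lower} up to a factor $n^\varepsilon$. For $N=2$ and $H\le1/3$ we do not prove a matching upper bound.
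\end{example}

\section{The optimal rates for H\"older signals}\label{sec6}

In this section we prove (C). The exponents $\be_1,\dots,\be_m\in(0,1)$ are arbitrary and $p=1/\be_*$. Define
\[
e^{\rm ran}_n(\rho)=\inf_{\cA}\ \sup_{\|x\|_\be\le\rho}\EE\,|y_1(x)-\cA(x,\omega)|,
\]
where $\cA$ runs over the algorithms with $n$ observations. Let $e^{\rm det}_n(\rho)$ be the same infimum over the deterministic algorithms.

\begin{theorem}\label{thm.holder}
Assume $\theta_0>1$ and $\theta<\infty$. There is $\rho_0$ such that, for each $\rho\ge\rho_0$ and all $n\ge1$,
\[
c\,n^{1-\theta}\le e^{\rm det}_n(\rho)\le C\,n^{1-\theta},\qquad
c\,n^{1/2-\theta}\le e^{\rm ran}_n(\rho)\le C\,n^{1/2-\theta}.
\]
\end{theorem}

\begin{proof}
The upper bounds are contained in Theorem \ref{thm.upper}. For the lower bounds we may assume that $n$ is large.

Choose $L\in\fh_\theta$, $\tau\in(0,1)$ and a Lipschitz signal $z$ such that $V_L(y_\tau(z))\ne0$. We may take $z^1,\dots,z^m$ constant after time $\tau$. By continuity there are $\tau'\in(\tau,1)$, a unit vector $\zeta$ and $b>0$ such that, along $z$,
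\begin{equation}\label{positive}
\zeta\cdot W(t)L\ge b,\qquad t\in[\tau,\tau'].
\end{equation}

Let $g^-$ be the path $g$ of Lemma \ref{lem.chow}(i). A submersion is an open map, so for some $\varepsilon>0$ there is a Lipschitz loop $g^+$ with
\[
\log S(g^+)_{0,1}=\log S(g^-)_{0,1}+\varepsilon L.
\]
The loop $g^-$ retraces itself, so $S(g^-)_{0,1}$ becomes $1$ when we set $e_0=0$. Since $L$ has weight $\theta>1$, it follows that
\begin{equation}\label{loops}
S(g^\pm)^\al_{0,1}=0\qquad\text{if }0<\be(\al)\le1\text{ and }\al\ne(0).
\end{equation}

Divide $[\tau,\tau')$ into $M=4n$ blocks $[t_k,t_{k+1})$ of length $h$. For $\sigma\in\{-,+\}^M$, let $x^\sigma$ agree with $z$ outside the blocks, and on the $k$th block let
\begin{equation}\label{xsigma}
(x^\sigma_t)^j=z^j_\tau+h^{\be_j}(g^{\sigma_k})^j_{(t-t_k)/h},\qquad j=1,\dots,m.
\end{equation}
By Lemma \ref{lem.loops} in the appendix, $\|x^\sigma\|_\be\le\rho_0$ for a constant $\rho_0$, and $x^\sigma\to z$ in $p'$-variation as $M\to\infty$, uniformly in $\sigma$. For large $n$, \eqref{positive} therefore holds along every $x^\sigma$ with $b/2$ in place of $b$. Put $f(\sigma)=\zeta\cdot y_1(x^\sigma)$. By Lemma \ref{lem.step}, there is $c_1>0$ such that for large $n$
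\begin{equation}\label{mono}
\text{changing any one sign from $-$ to $+$ increases $f$ by at least $c_1h^\theta$.}
\end{equation}
Since $L$ is hidden, the observation on a whole block does not depend on its sign. As in Section \ref{sec5}, an algorithm learns only the signs of the at most $2n$ blocks that it opens.

Run a deterministic algorithm on $\sigma=(-,\dots,-)$, and then change the signs of all unopened blocks. The output stays the same, while $f$ increases by at least $2nc_1h^\theta$. On one of the two signals the error is at least $nc_1h^\theta\ge cn^{1-\theta}$.

For a randomized algorithm take $\sigma$ uniformly distributed, and condition on $\omega$ and on the opened blocks with their signs. The output is then fixed. As in Lemma \ref{lem.cond}, the remaining $M'\ge2n$ signs are independent and uniform. Let $j=\lfloor\sqrt{2n}/2\rfloor$. By \eqref{mono}, the set of their values for which
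\[
|f-\zeta\cdot\cA|<jc_1h^\theta/2
\]
contains no chain with $j+1$ elements. By the theorem of Erd\H os \cite{Er}, such a subset of $\{-,+\}^{M'}$ has at most $j\binom{M'}{\lfloor M'/2\rfloor}$ elements. Its probability is thus at most $j/\sqrt{M'}\le1/2$. Hence the expected error, averaged over $\sigma$, is at least $jc_1h^\theta/4\ge cn^{1/2-\theta}$. The same bound holds for at least one $\sigma$.
\end{proof}

\section{Appendix}

\subsection{A decomposition of fBm}

In this subsection we justify \eqref{split}. The functions $\varphi_i$ are those of Lemma \ref{lem.chow}, extended by zero.

\begin{lemma}\label{lem.split}
There is $\varsigma>0$ with the following property. For every power of two $M$, the fractional signal can be realized in the form \eqref{split}, where the $\xi_k$ are independent with law $N(0,\varsigma^2\mathrm{Id})$ and are independent of the signal $\bar B$. The law of the rescaled piece $z_k$ depends on neither $k$ nor $M$.
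\end{lemma}

\begin{proof}
Let $b$ be a one-dimensional fBm on $\RR$ with Hurst parameter $H$. Let
\[
\chi_t=\sum_{k\in\mathbb Z}\sum_{i=1}^r\xi^i_k\,\varphi_i(t-k),
\]
with independent $N(0,\varsigma^2)$ coefficients. Let $\nu$ be a signed measure with finite support. Both processes vanish at $0$, so in computing their integrals we may assume that $\nu$ has total mass zero. The spectral representation of fBm gives
\[
\mathrm{Var}\int b\,d\nu=c_H\int_\RR|\hat\nu(u)|^2|u|^{-2H-1}\,du.
\]
Let $f=\sum_kc_k\varphi_i(\cdot-k)$ be a finite sum. Its terms have disjoint supports, and $|u|^{2H+1}\le1+u^4$. Hence
\[
\int|\hat f(u)|^2|u|^{2H+1}\,du\le C\int(f^2+(f'')^2)\,dt\le C\sum_kc_k^2.
\]
By the Cauchy--Schwarz inequality, $|\int f\,d\nu|^2\le C\sum_kc_k^2\cdot\mathrm{Var}\int b\,d\nu$. Taking the supremum over $\sum c_k^2\le1$ and summing over $i$, we obtain
\[
\mathrm{Var}\int\chi\,d\nu=\varsigma^2\sum_{i,k}\Big|\int\varphi_i(t-k)\,\nu(dt)\Big|^2\le C\varsigma^2\,\mathrm{Var}\int b\,d\nu.
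\]
For small $\varsigma$, the covariance of $b$ minus the covariance of $\chi$ is therefore a covariance. Let $\bar b$ be a centered Gaussian process with this covariance, independent of the coefficients. It has a continuous version, and the law of its increments is invariant under integer shifts. The sum $\bar b+\chi$ is a fBm.

We do this independently for each component, with a common $\varsigma$, and rescale time by $h$ and the $j$th component by $h^{\be_j}$. This gives \eqref{split} for the paths. By (F1), the dyadic polygons of $B$ converge as signals. Those of $D$ converge in $1$-variation. Hence the dyadic polygons of $\bar B$ converge to the signal $B-D$. This signal is thus a measurable function of the path $\bar B$, and so it is independent of $\xi$. Finally, $z_k$ is the limit of the dyadic polygons of the unscaled processes $\bar b$ on $[k,k+1]$. This proves the assertion on its law.
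\end{proof}

\subsection{Estimates for concatenated loops}

\begin{lemma}\label{lem.loops}
Let $g^\pm$ be Lipschitz loops at $0$ which satisfy \eqref{loops}, and define $x^\sigma$ by \eqref{xsigma}. Then $\|x^\sigma\|_\be$ is bounded uniformly in $M$ and $\sigma$. For $p'>p$, $x^\sigma\to z$ in $p'$-variation as $M\to\infty$, uniformly in $\sigma$.
\end{lemma}

\begin{proof}
Write $x=x^\sigma$. By Chen's relation it is enough to work on $[\tau,\tau']$. If $s$ and $t$ lie in the closure of one block, then
\[
|x^\al_{s,t}|\le Ch^{\be(\al)}\Big(\frac{t-s}h\Big)^{|\al|}\le C(t-s)^{\be(\al)},
\]
because $\be(\al)\le|\al|$.

For grid points $s<t$ we prove the bound $C(t-s)^{\be(\al)}$ by induction on $|\al|$. It is trivial for $\al=(0)$. For the other $\al$ with $\be(\al)\le1$, \eqref{loops} and Chen's relation give $x^\al_{s,t}=0$. Let $\be(\al)>1$. By Chen's relation and the induction hypothesis,
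\[
|x^\al_{s,t}-x^\al_{s,u}-x^\al_{u,t}|\le C(t-s)^{\be(\al)}
\]
for grid points $s<u<t$. Young's argument of removing the points one at a time then yields
\[
|x^\al_{s,t}|\le C(t-s)^{\be(\al)}+\sum_{s\le t_k<t}|x^\al_{t_k,t_{k+1}}|\le C(t-s)^{\be(\al)}.
\]
A general interval is the union of at most three intervals of the two kinds considered. This proves the first assertion.

Now choose $\be_j'<\be_j$, $j\ge1$, so close to $\be_j$ that the set of multi-indices of weight at most one does not change. The signals built with the exponents $\be'$ have uniformly bounded multiple integrals, by what we have just proved. On $[\tau,\tau']$, $x$ is obtained from such a signal by multiplying the increments of the $j$th component by $h^{\be_j-\be_j'}$. Hence $x^\al_{s,t}\to0=z^\al_{s,t}$ uniformly, whenever $\al$ has a nonzero entry and $[s,t]\subset[\tau,\tau']$. Uniform convergence and a uniform bound in $p$-variation imply convergence in $p'$-variation \cite[Chapter 8]{FV}.
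\end{proof}

\end{document}
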